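# The optimal stability bound for spectral bundles on elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman, Morgan and Witten proved that a bundle with integral spectral cover on an elliptic fibration $\pi:Z\to B$ is stable for $H_0+t\pi^*H$ when $t\gg0$. They asked for an effective bound in terms of Chern classes when $\dim B>1$. We give such a bound in every dimension. It depends on the bundle only through its rank and the single number $c_2\cdot\pi^*H^{\dim B-1}$, and it is optimal up to an additive constant independent of both. For polarizations spanned by the section and by classes from the base, we find the exact region in which all such bundles are stable. We also give an explicit bound for arbitrary fibrations.

## 1. Introduction

We work over $\mathbb C$, and stability means slope stability. Let $\pi:Z\to B$ be a Weierstrass fibration with section $\sigma$, where $Z$ and $B$ are smooth and projective and $\dim B=d\ge1$. Let $f$ be the class of a fibre and $L=(R^1\pi_*\mathcal O_Z)^{-1}$. Then $\sigma|_\sigma=-L$, and the discriminant is an effective divisor in $|12L|$. We call a numerical class *effective* if it contains an effective $\mathbb Q$-divisor, possibly zero.

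Let $n\geq2$, and let $\eta$ be a numerical divisor class on $B$. A torsion-free sheaf $V$ on $Z$ has *type $(n,\eta)$* if
$$\operatorname{rk}V=n,\qquad \det V\in\pi^*\operatorname{Pic}B,\qquad \pi_*c_2(V)\equiv\eta .$$
Suppose that $V$ is semistable on the general fibre. Over a dense open set $U\subset B$, the determinant of $\pi^*\pi_*V(\sigma)\to V(\sigma)$ vanishes on a degree $n$ cover $C\to U$, the *spectral cover* [FMW, Theorem 1.2 and Lemma 5.4].

Let $\mathcal S(n,\eta)$ be the set of sheaves of type $(n,\eta)$ that are semistable on the general fibre and have reduced and irreducible spectral cover. Nothing is assumed about the special fibres.

### Previous results

Let $H_0$ and $H$ be ample divisors on $Z$ and $B$. Put $e=H_0\cdot f$ and $\omega_t=H_0+t\pi^*H$.

* Friedman, Morgan and Witten proved that every vector bundle $V\in\mathcal S(n,\eta)$ is $\omega_t$-stable beyond an ineffective threshold, which is uniform in bounded families [FMW, Theorem 7.1 and Corollary 7.3]. For $d=1$ they gave the threshold $n^3c_2(V)/4$ [FMW, Theorem 7.4]. (A factor $e$ should be understood there, since the threshold scales with $H_0$.) They announced a bound in rank two for all $d$. They left open whether, for $d>1$, there is an effective bound depending only on $Z,H_0,H,c_1(V),c_2(V)$.
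* Effective bounds over a curve are known for fibred surfaces [HL, §5.3] and for K3-fibred threefolds [AHS]. O'Grady treats modular sheaves on Lagrangian fibrations [OG].
* The closest result I know over a general base is due to Halic [Ha, §1]. For arbitrary fibrations he gives Chern class bounds for a modified slope. In our setting this slope is taken against $\omega_t\cdot\pi^*H^{d-1}$ instead of $\omega_t^d$, and for $c_1=0$ his threshold is $n(n-1)e\,\eta H^{d-1}/H^d$. He states that the result carries over to the usual slope for $t\gg0$, with numerical bounds, by comparing the two leading coefficients in $t$. However, the only explicit bound he gives for the usual slope with $d>1$ is for $d=2$. It involves the maximal $H_0$-slope of subsheaves of $V$, and so is not a bound in Chern classes.

### New results

Assume that $\mathcal S(n,\eta)\neq\emptyset$, and put
$$m=\lfloor n^2/4\rfloor,\qquad \theta=\frac mn\Big(\eta-\frac n2L\Big).$$
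Call an ample real class $\omega$ *suitable* if both of the following hold:

* every $V\in\mathcal S(n,\eta)$ is $\omega$-stable;
* every $\omega$-semistable sheaf of type $(n,\eta)$ is semistable on the general fibre.

**Theorem A (the exact region).** *Let $\omega=\sigma+\pi^*A$ be an ample real class. The following are equivalent.*

1. *The class $\omega$ is suitable.*
2. *Every vector bundle in $\mathcal S(n,\eta)$ is $\omega$-stable.*
3. *$(\sigma-\pi^*\theta)\cdot\omega^d>0$, that is,*
$$(A-L)^d>\theta\cdot\sum_{i=0}^{d-1}A^i(A-L)^{d-1-i}.$$

If the generic fibre has finite Mordell–Weil group, then $N^1(Z)_{\mathbb R}=\mathbb R\sigma\oplus\pi^*N^1(B)_{\mathbb R}$. In that case Theorem A covers the whole ample cone, up to scaling.

For an arbitrary $H_0$, choose $a,b>0$ such that $aH-H_0|_\sigma$ and $ebH-\pi_*(H_0^2)$ are nef. These constants do not depend on $n$ or $\eta$.

**Theorem B (all polarizations).** *Put*
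$$T=\frac{de\,\theta\cdot H^{d-1}}{H^d},\qquad N=T+\frac{de\,L\cdot H^{d-1}}{H^d}+\frac{(d-1)b}2 .$$

1. *The class $\omega_t$ is suitable for every $t>N$.*
2. *There is a vector bundle in $\mathcal S(n,\eta)$ that is $\omega_t$-unstable whenever $a\le t<T-(2^d-1)a$.*

So the best possible threshold lies between $T-2^da$ and $N$, an interval whose length is independent of $n$ and $\eta$. In particular, every $V\in\mathcal S(n,\eta)$ is $\omega_t$-stable for
$$t>\frac{de}{H^d}\Big(\frac n4\,c_2(V)\cdot\pi^*H^{d-1}+\frac12L\cdot H^{d-1}\Big)+\frac{(d-1)b}{2}.$$
This answers the question of [FMW]. The bound is linear in the rank. It ignores $c_1(V)$ and the remaining components of $c_2(V)$, so one polarization works for all line bundles on all integral spectral covers in a given class.

Optimality refers, as in [FMW, Theorem 7.4], to bundles whose determinant is pulled back from $B$. We do not claim it for the smaller class with trivial determinant.

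The last theorem gives a Chern class bound with no assumption on the fibration. Its constant is not optimized.

**Theorem C (arbitrary fibrations).** *Let $X$ be a smooth projective variety of dimension $d+q$ with a surjective morphism to a projective variety of dimension $d$, where $d,q\ge1$. Let $H_0$ be an ample divisor on $X$, and let $F$ be the pullback of an ample Cartier divisor. Let $V$ be a torsion-free sheaf of rank $n$ that is $H_0$-stable on the scheme-theoretic generic fibre. Put $\Delta(V)=2nc_2(V)-(n-1)c_1(V)^2$ and*
$$v=\max_{1\le i\le d}F^iH_0^{d+q-i},\qquad \delta=\max\Big(1,\ \max_{0\le i<d}\Delta(V)F^iH_0^{d+q-2-i}\Big).$$
*Then $V$ is $(H_0+tF)$-stable for every $t>14\,d^3n^2v\delta$.*

The main idea for Theorems A and B is to avoid applying Bogomolov's inequality on $Z$, which is where [FMW] met their difficulty. Instead we regard a general curve $\Gamma\subset Z$ as a section of the elliptic surface $Z\times_B\Gamma$. That surface sees only the component $\pi_*c_2(V)$ of the second Chern class. We prove a sharp inequality on it, and show that the extension bundles of [FMW] attain equality.

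## 2. Walls

Let $V$ be a torsion-free sheaf of rank $n$ on a smooth projective variety $X$. A *proper* subsheaf is a saturated subsheaf $W$ of rank $r$ with $0<r<n$. Put
$$D_W=r\,c_1(V)-n\,c_1(W).$$
For a curve class $\alpha$, the sheaf $V$ is $\alpha$-stable if $D_W\cdot\alpha>0$ for all proper $W$. It is $\alpha$-semistable if $D_W\cdot\alpha\ge0$ for all proper $W$.

Suppose that $V$ has a filtration with torsion-free quotients $G_i$ of ranks $r_i$. Put $\xi_i=c_1(G_i)-\frac{r_i}nc_1(V)$. Additivity of the Chern character gives
$$\frac{\Delta(V)}n=\sum_i\frac{\Delta(G_i)}{r_i}-\sum_i\frac{\xi_i^2}{r_i}.\tag{1}$$

Let $\Omega$ be a product of $\dim X-2$ nef $\mathbb Q$-divisors, and let $P$ be a nef $\mathbb Q$-divisor with $P\Omega\not\equiv0$. We use two standard results.

* **Bogomolov's inequality** [La, Theorem 3.2]. If a torsion-free sheaf $G$ is $P\Omega$-semistable, then $\Delta(G)\Omega\ge0$.
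* **The Hodge index theorem.** If a divisor class $E$ satisfies $EP\Omega=0$, then $E^2\Omega\le0$.

The next lemma is the usual wall argument, as in [FMW, Lemma 7.5], with all its terms retained.

**Lemma 2.1.** *Let $F$ and $P$ be nef $\mathbb Q$-divisors with $FP\Omega>0$. Suppose that $V$ is $F\Omega$-stable but not $P\Omega$-semistable. Then there are a class $P'=P+wF$ with $w>0$ and a proper subsheaf $W$ of rank $r$, with quotient $Q$ of rank $s$, such that $\Delta(W)\Omega\ge0$, $\Delta(Q)\Omega\ge0$ and*
$$\frac{\Delta(V)\Omega}n\ \ge\ \frac{\Delta(W)\Omega}r+\frac{\Delta(Q)\Omega}s+\frac{(D_WF\Omega)^2\,(P'^2\Omega)}{nrs\,(FP'\Omega)^2}.$$

*Proof.* Embed $V$ in a direct sum of copies of a line bundle $\Lambda$. Then $r\Lambda-c_1(W)$ is effective for each subsheaf $W$ of rank $r$. Hence the numbers $-D_WP\Omega$ are bounded above. The numbers $D_WF\Omega$ are positive, and both sets of numbers have bounded denominators. Therefore the ratio $-D_WP\Omega/D_WF\Omega$ attains a rational maximum $w>0$ at some proper $W$.

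For this $w$, the sheaf $V$ is $P'\Omega$-semistable and $D_WP'\Omega=0$. So $W$ and $Q$ are also $P'\Omega$-semistable, and Bogomolov's inequality applies to them.

The class $E=(FP'\Omega)D_W-(D_WF\Omega)P'$ satisfies $EF\Omega=0$. Thus
$$0\ge E^2\Omega=(FP'\Omega)^2\,D_W^2\Omega+(D_WF\Omega)^2\,P'^2\Omega .$$
Now apply (1) to $W\subset V$, for which $\sum\xi_i^2/r_i=D_W^2/(nrs)$. ∎

## 3. The sharp inequality on an elliptic surface

Let $p:S\to\Gamma$ be a smooth projective Weierstrass surface, and put $\chi=\chi(\mathcal O_S)\ge0$. Let $x$ be any section and put $\rho=x+\chi f$. Since $x^2=-\chi$, the class $\rho$ is nef, with $\rho\cdot f=1$ and $\rho^2=\chi$. Note that $f$-stability means stability on the scheme-theoretic generic fibre.

We first recall a standard refinement of Bogomolov's inequality.

**Lemma 3.1.** *If $G$ is torsion-free and $f$-semistable, of rank $r$ and fibre degree $\pm1$, then $\Delta(G)\ge(r^2-1)\chi$.*

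*Proof.* Passing to the double dual does not increase $\Delta$, so we may assume that $G$ is locally free. On the geometric generic fibre $G$ is semistable. It is stable there by coprimality, and hence simple.

The bundle $\operatorname{ad}G$ of trace-free endomorphisms therefore has no $H^0$ on that fibre, and by Serre duality it has no $H^1$. So $p_*\operatorname{ad}G=0$ and $R^1p_*\operatorname{ad}G$ has finite length. Riemann–Roch gives
$$0\ge\chi(\operatorname{ad}G)=(r^2-1)\chi-\Delta(G).\qquad∎$$

**Proposition 3.2.** *Let $V$ be torsion-free of rank $n\ge2$ on $S$, with $c_1(V)$ numerically a multiple of $f$. Let $c$ be a rational number with $c\ge c_2(V)$ and $c\ge n\chi$. Put $\kappa=\frac mn(c-\frac n2\chi)$.*

(a) *If $V$ is $f$-stable, then $D_W\cdot(\rho+\kappa f)\ge0$ for every proper subsheaf $W$.*

(b) *Suppose that $V$ has a filtration with torsion-free $f$-semistable quotients $G_i$, of ranks $r_i$ and fibre degrees $k_i$ that are not all zero. Then $\Xi=\sum_i(k_i/r_i)\xi_i$ satisfies $\Xi\cdot(\rho+\kappa f)\ge0$.*

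*Proof.* We have $\Delta(V)/n=2c_2(V)\le2c$ and $c-\frac n2\chi\ge\frac c2\ge0$.

(a) Suppose not, and apply Lemma 2.1 with $F=f$ and $P=\rho+\kappa f$. We obtain $P'=\rho+tf$ with $t>\kappa$, and a proper subsheaf $W$ of fibre degree $-k\le-1$. Since $D_W\cdot f=nk$ and $P'^2=\chi+2t$, the lemma gives
$$2c\ge\frac{\Delta(W)}r+\frac{\Delta(Q)}s+\frac{nk^2}{rs}(\chi+2t).\tag{2}$$
Here $rs\le m$, and both discriminants are nonnegative.

If $k\ge2$, then (2) gives $2c\ge 8nt/m>8(c-\frac n2\chi)\ge4c$, which is impossible.

Suppose that $k=1$. On the generic fibre, proper subsheaves of $V$ have degree at most $-1$, and the corresponding quotients have degree at least $1$. It follows that $W$ and $Q$ are $f$-stable. By Lemma 3.1,
$$\frac{\Delta(W)}r+\frac{\Delta(Q)}s\ge\Big(r-\frac1r+s-\frac1s\Big)\chi=\Big(n-\frac n{rs}\Big)\chi .$$
Then (2) gives $2c\ge n\chi+2nt/m>n\chi+2n\kappa/m=2c$, again a contradiction.

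(b) Put $\varphi=\Xi\cdot f=\sum k_i^2/r_i$. The Hodge index theorem gives $(\xi_i-k_i\rho)^2\le0$. Substituting this into (1), we get
$$2\,\Xi\cdot\rho\ge\sum_i\frac{\Delta(G_i)}{r_i}+\varphi\chi-2c.\tag{3}$$
Each $\Delta(G_i)$ is nonnegative by Bogomolov's inequality. Since $\sum k_i=0$, the integer $\sum|k_i|$ is even and positive.

If $\sum|k_i|\ge4$, then $\varphi\ge16/n$ by Cauchy–Schwarz. Hence $\kappa\varphi\ge8mc/n^2\ge c$. Since (3) gives $\Xi\cdot\rho\ge-c$, we are done in this case.

Otherwise the only nonzero degrees are $1$ and $-1$. Let $r$ and $s$ be the corresponding ranks and put $j=r+s\le n$, so that $\varphi=j/(rs)$. By (3) and Lemma 3.1,
$$\Xi\cdot\rho\ge-\Big(c-\frac j2\chi\Big)\ge-\varphi\kappa_j,\qquad\text{where }\ \kappa_j=\frac{\lfloor j^2/4\rfloor}j\Big(c-\frac j2\chi\Big).$$
It remains to check that $\kappa_j\le\kappa_n=\kappa$. For $1\le i<n$, write $\{i,i+1\}=\{2h,l\}$ with $l$ odd. A direct computation gives
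$$\kappa_{i+1}-\kappa_i=\frac h{2l}(c-l\chi)\ge0.\qquad∎$$

## 4. Spectral covers and the extremal bundle

We return to $\pi:Z\to B$.

**Lemma 4.1.** *Let $V\in\mathcal S(n,\eta)$.*

(a) *The sheaf $V$ is stable on the scheme-theoretic generic fibre.*

(b) *There are a line bundle $M\equiv\eta$ on $B$ and a divisor $\Sigma\in|n\sigma+\pi^*M|$ that agrees with the spectral cover over a dense open subset of $B$.*

(c) *The classes $\eta-nL$ and $\theta$ are effective.*

*Proof.* (a) This is the argument of [FMW, Proposition 5.23]. On the generic fibre $V$ is semistable. A proper subbundle of degree zero would be semistable with semistable quotient. The determinant defining the spectral cover would then factor nontrivially, contradicting integrality.

(b) Write $\det V=\pi^*J$ and $\mathcal E=\pi_*V(\sigma)$. The sheaf $\mathcal E$ is torsion-free of rank $n$. The sheaf $R^1\pi_*V(\sigma)$ is torsion, so its first Chern class is represented by an effective divisor $R$.

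Apply Grothendieck–Riemann–Roch to $[V(\sigma)]-n[\mathcal O_Z(\sigma)]$. Since $R\pi_*\mathcal O_Z(\sigma)=\mathcal O_B$, we obtain
$$c_1(\mathcal E)-R\equiv\pi_*\big(\operatorname{ch}_2(V)+\sigma\cdot\pi^*J\big)\equiv J-\eta .$$
The determinant of $\pi^*\mathcal E\to V(\sigma)$ defines a divisor in $|n\sigma+\pi^*(J-\det\mathcal E)|$. Adding $\pi^*R$ to it gives $\Sigma$.

(c) The spectral cover is integral of degree at least $2$, so $\sigma$ is not a component of $\Sigma$. Hence $\Sigma|_\sigma\equiv\eta-nL$ is effective. The class $L$ is also effective, so $\theta$ is effective. ∎

**Proposition 4.2.** *Suppose that $\Sigma\in|n\sigma+\pi^*M|$ has integral generic fibre over $B$, and that $M\equiv\eta$. Then there is a vector bundle $V_\Sigma\in\mathcal S(n,\eta)$, with spectral cover given by $\Sigma$, that has a subbundle $W$ with*
$$D_W\equiv n(\sigma-\pi^*\theta).$$

*Proof.* We use the bundles $\mathcal W_k$ of [FMW, Proposition 4.4]. The bundle $\mathcal W_k$ has rank $k$ and a filtration with quotients $\pi^*L^{k-1},\dots,\pi^*L,\mathcal O_Z(\sigma)$. For $r+s=n$, there is an isomorphism
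$$\operatorname{Ext}^1\big(\mathcal W_s,\ \mathcal W_r^\vee\otimes\pi^*(M\otimes L^{-1})\big)\cong H^0\big(Z,\mathcal O_Z(n\sigma)\otimes\pi^*M\big).$$
On each fibre where a section does not vanish identically, the corresponding extension is semistable, and its spectral divisor is the zero divisor of the section. These facts are [FMW, Theorems 3.2 and 4.6, and §5.2].

Take $r=\lfloor n/2\rfloor$, so that $rs=m$. Let
$$0\to W=\mathcal W_r^\vee\otimes\pi^*(M\otimes L^{-1})\to V_\Sigma\to\mathcal W_s\to0$$
be the extension given by an equation of $\Sigma$. We omit $\pi^*$ in the following computations. The filtrations give
$$c_1(W)=-\sigma-\tbinom r2L+r(M-L),\qquad c_1(\mathcal W_s)=\sigma+\tbinom s2L .$$
So $\det V_\Sigma$ is pulled back from $B$. Only the two quotients involving $\sigma$ contribute to $\pi_*\operatorname{ch}_2(V_\Sigma)$, and hence
$$\pi_*c_2(V_\Sigma)=-\tfrac12\pi_*\big((M-L-\sigma)^2+\sigma^2\big)=M .$$
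Thus $V_\Sigma\in\mathcal S(n,\eta)$. Finally,
$$D_W=r\,c_1(\mathcal W_s)-s\,c_1(W)=n\sigma-rs\Big(M-\frac n2L\Big).\qquad∎$$

## 5. Reduction to surfaces

Let $V$ have type $(n,\eta)$. We define *test classes* $\Xi$ in two cases.

**(a)** If $V\in\mathcal S(n,\eta)$, its test classes are the classes $D_W$ for proper subsheaves $W$.

**(b)** If $V$ is unstable on the generic fibre, extend its Harder–Narasimhan filtration there to a filtration $0=V_0\subset\dots\subset V_l=V$ by saturated subsheaves. Let $\mu_1>\dots>\mu_l$ be the fibre slopes of the quotients. The test class is
$$\Xi=\sum_i\mu_i\xi_i=-\frac1n\sum_{i<l}(\mu_i-\mu_{i+1})D_{V_i}.$$

In both cases $\Xi\cdot f>0$. In case (b), the inequality $\Xi\cdot\omega^d>0$ forces some $V_i$ to destabilize $V$. Therefore:
$$\text{if }\ \Xi\cdot\omega^d>0\ \text{ for all test classes, then }\omega\text{ is suitable.}\tag{4}$$

**Proposition 5.1.** *Let $\Xi$ be a test class. Let $\gamma$ be a product of $d-1$ nef classes on $B$, and let $\alpha$ be a product of $d$ nef classes on $Z$. Then*
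$$\Xi\cdot(\sigma+\pi^*L)\cdot\pi^*\gamma\ \ge\ -(\theta\cdot\gamma)\,(\Xi\cdot f),\tag{5}$$
$$\Xi\cdot\alpha\ \ge\ -\big(\pi^*(\theta+L)\cdot\alpha\big)\,(\Xi\cdot f).\tag{6}$$

*Proof.* By continuity and homogeneity, we may assume that all the factors are very ample. For (5), let $g:Y\to B$ be the identity of $B$. For (6), let it be $\pi:Z\to B$. In both cases $g$ is flat.

Let $\Gamma\subset Y$ be a general complete intersection curve of class $\gamma$ or $\alpha$ respectively; if $Y$ is a curve, then $\Gamma=Y$. Put $S=Z\times_B\Gamma$, with projection $h:S\to Z$.

*Step 1: the surface.* The fibres of $g$ are reduced and its general fibre is smooth. So $g$ is smooth on an open set $Y^\circ$ whose complement has codimension at least two, and $\Gamma\subset Y^\circ$.

The variety $Z\times_BY^\circ$ is smooth over $Z$, and hence is smooth. The surface $S$ is cut out in it by general members of base-point-free linear systems. By Bertini's theorem $S$ is smooth. It is a Weierstrass surface over $\Gamma$ with $\chi=g^*L\cdot\Gamma$.

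Let $K\subset Z$ be a closed subset fixed before $\Gamma$ is chosen.

* If $\operatorname{codim}K\ge3$, then $g^{-1}(\pi(K))$ has codimension at least two in $Y$. So $h^{-1}(K)$ is empty.
* If $\operatorname{codim}K\ge2$, then $\dim(K\times_BY)\le\dim Y-1$. So $h^{-1}(K)$ is finite.

*Step 2: the sheaves.* Replace $V$ by $V^{\vee\vee}$, and replace the subsheaves defining $\Xi$ by their saturations. This does not change $\Xi$ or the restriction to the generic fibre. It decreases $c_2$ by an effective cycle, so $\eta-\pi_*c_2(V)$ is now effective.

The sheaf $V$ and these subsheaves are reflexive, so they are locally free outside codimension three. The inclusions between them are inclusions of subbundles outside codimension two. By Step 1 they pull back to a filtration of $h^*V$ by locally free sheaves, which are subbundles outside a finite set. The successive quotients have projective dimension at most one and are locally free outside a finite set, so they are torsion-free.

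Chern classes commute with these pullbacks, and $h_*[S]=\pi^*g_*[\Gamma]$. Put $c=g^*\eta\cdot\Gamma$. Then $c_2(h^*V)\le c$, and $c\ge n\chi$ by Lemma 4.1(c). The number $\kappa$ of Proposition 3.2 equals $g^*\theta\cdot\Gamma$.

*Step 3: the generic fibre.* In case (b), the quotients of the filtration are semistable on all fibres over a dense open subset of $B$. Since $g(\Gamma)$ meets this subset, their pullbacks are $f$-semistable.

In case (a), shrink $U$ so that $\pi$ is smooth over $U$ and the spectral cover $C\to U$ is finite étale. Then $C\times_BY$ is smooth with connected fibres over $C$, so it is irreducible. It is also finite étale over $g^{-1}(U)$.

Bertini's irreducibility theorem [Jo, Théorème 6.3] says that, under a morphism from an irreducible variety to projective space with image of dimension at least two, the preimage of a general hyperplane is irreducible. Applying it to one divisor at a time shows that $C\times_B\Gamma$ is irreducible. This curve is also reduced, being étale over $\Gamma$. By base change it is the spectral cover of $h^*V$. So $h^*V$ is $f$-stable by Lemma 4.1(a).

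*Step 4: conclusion.* Proposition 3.2 now gives, for every section $x$ of $S$,
$$h^*\Xi\cdot x+\big(g^*(L+\theta)\cdot\Gamma\big)(\Xi\cdot f)\ge0 .$$
For $Y=B$, take the section induced by $\sigma$. This gives (5). For $Y=Z$, take the tautological section $y\mapsto(y,y)$. Then $h^*\Xi\cdot x=\Xi\cdot\Gamma$, and we obtain (6). ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Clearly condition 1 implies condition 2. Condition 2 implies condition 3 by Lemma 4.1(b) and Proposition 4.2.

Assume condition 3. The class $A-L=\omega|_\sigma$ is ample. The divisor $\{y=0\}$ in the Weierstrass model is finite and surjective over $B$, and is disjoint from $\sigma$. The restriction of $\omega$ to it is the pullback of $A$, so $A$ is also ample.

Write $\omega=(\sigma+\pi^*L)+\pi^*(A-L)$. Since $(\sigma+\pi^*L)\cdot\sigma=0$, we have $(\sigma+\pi^*L)\cdot\omega=(\sigma+\pi^*L)\cdot\pi^*A$. Induction on the exponent gives
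$$\omega^d=(\sigma+\pi^*L)\cdot\pi^*\gamma+(A-L)^d\,f,\qquad \gamma=\sum_{i=0}^{d-1}A^i(A-L)^{d-1-i}.$$
In particular $(\sigma-\pi^*\theta)\cdot\omega^d=(A-L)^d-\theta\cdot\gamma$, so the two forms of condition 3 agree.

Apply (5) to each summand of $\gamma$. For every test class we get
$$\Xi\cdot\omega^d\ge(\Xi\cdot f)\big((A-L)^d-\theta\cdot\gamma\big)>0 .$$
By (4), $\omega$ is suitable. ∎

**Example.** Let $B=\mathbb P^2$ with line class $\ell$, and let $L=3\ell$, so that $Z$ is a Calabi–Yau threefold. Take $n=5$ and $\eta=15\ell$. The system $|5(\sigma+\pi^*L)|$ is base-point-free and big, so $\mathcal S(n,\eta)\ne\emptyset$ by Bertini's theorem and Proposition 4.2. Here $\theta=9\ell$, and $\sigma+z\pi^*\ell$ is ample for $z>3$. All sheaves in $\mathcal S(5,15\ell)$ are stable for this class exactly when $(z-3)^2>9(2z-3)$, that is, when $z>12+6\sqrt3$.

**Proof of Theorem B.** *Part 1.* We first show that every effective class $E$ on $B$ satisfies
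$$u_i:=\pi^*E\cdot H_0^i\cdot\pi^*H^{d-i}\le e\,b^{i-1}\,E\cdot H^{d-1}\qquad(1\le i\le d).\tag{7}$$
We may assume that $E$ is a prime divisor. Then $\pi^*E$ is integral and $u_1=e\,E\cdot H^{d-1}$. All the $u_i$ are positive, because $H_0-\epsilon\pi^*H$ is ample for small $\epsilon>0$.

If $d\ge2$, the choice of $b$ gives
$$u_2=\pi_*(H_0^2)\cdot E\cdot H^{d-2}\le bu_1.$$
The Khovanskii–Teissier inequalities $u_i^2\ge u_{i-1}u_{i+1}$ [Lz, §1.6] then give $u_{i+1}\le bu_i$ for all $1\le i<d$. This proves (7).

Put $\tau=e(\theta+L)\cdot H^{d-1}/H^d\ge0$, so that $N=d\tau+(d-1)b/2$. Expand
$$\omega_t^d=t^dH^d\,f+\sum_{i=1}^d\binom di t^{d-i}H_0^i\cdot\pi^*H^{d-i}.$$
Apply (6) to each term of the sum, and then apply (7) with $E=\theta+L$. For every test class,
$$\Xi\cdot\omega_t^d\ge(\Xi\cdot f)\,H^d\Big(t^d-\tau\,\frac{(t+b)^d-t^d}b\Big).$$

If $\tau=0$, the right side is positive for all $t>0$. If $\tau>0$, it is positive for $t>b/(y-1)$, where $y=(1+b/\tau)^{1/d}$. Convexity of $i\mapsto y^i$ gives
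$$\frac b{y-1}=\tau\sum_{i=0}^{d-1}y^i\le\tau\sum_{i=0}^{d-1}\Big(1+\frac id\,(y^d-1)\Big)=d\tau+\frac{(d-1)b}2=N .$$
Part 1 now follows from (4).

*Part 2.* Take the bundle $V_\Sigma$ given by Lemma 4.1(b) and Proposition 4.2. For $t\ge a$,
$$\sigma\cdot\omega_t^d=(H_0|_\sigma+tH)^d\le(t+a)^dH^d\le t^{d-1}\big(t+(2^d-1)a\big)H^d .$$
Since $\theta$ is effective,
$$\pi^*\theta\cdot\omega_t^d\ge d\,t^{d-1}e\,\theta\cdot H^{d-1}=t^{d-1}\,T\,H^d .$$
If also $t<T-(2^d-1)a$, then $D_W\cdot\omega_t^d=n(\sigma-\pi^*\theta)\cdot\omega_t^d<0$. So $V_\Sigma$ is unstable. ∎

## 7. Proof of Theorem C

We change the factors of a multipolarization one at a time, a device used for boundedness in [La] and [PRT]. At each step we keep a lower bound for the margin of stability.

Put $u=14d^2n^2v\delta$, $\omega=H_0+uF$ and $\lambda=(1-1/d)u$. Define the curve classes
$$\alpha_j=H_0^{q-1}\omega^jF^{d-j}\qquad(0\le j\le d).$$

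**Claim.** *For every proper subsheaf $W$ and every $j$, we have $D_W\cdot\alpha_j\ge\lambda^j$, where $\lambda^0=1$.*

For $j=0$, stability on the generic fibre says that the integer $D_W\cdot\alpha_0$ is positive.

Assume the claim for some $j<d$. Put $\Omega=H_0^{q-1}\omega^jF^{d-1-j}$ and $P=H_0+(u/d)F$. Then
$$\alpha_j=F\Omega,\qquad\alpha_{j+1}=P\Omega+\lambda\alpha_j.$$
So it suffices to prove that $V$ is $P\Omega$-semistable.

Suppose it is not. Lemma 2.1 gives a proper subsheaf $W$ and a class $P'=H_0+wF$ with $w>u/d$ such that
$$\lambda^{2j}\le(D_W\cdot\alpha_j)^2\le\frac{n^2}4\,\big(\Delta(V)\Omega\big)\,\frac{(FP'\Omega)^2}{P'^2\Omega}.$$
Since $P'^2\Omega\ge w\,FP'\Omega$, the last fraction is at most
$$\frac{FP'\Omega}w=\frac{FH_0\Omega}w+F^2\Omega\le\frac du\,F\omega\Omega .$$
Expanding the powers of $\omega$ and using $F^{d+1}=0$, we find
$$\Delta(V)\Omega\le\delta(1+u)^j,\qquad F\omega\Omega\le v\big((1+u)^{j+1}-u^{j+1}\big)\le dv(1+u)^j .$$
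Combining these estimates gives
$$\lambda^{2j}\le\frac{n^2d^2v\delta}{4u}(1+u)^{2j}=\frac{(1+u)^{2j}}{56}.$$
Since $j<d\le u$, we have $\lambda^j\ge\exp(-1)u^j$ and $(1+u)^j\le\exp(1)u^j$. It follows that $56\le\exp(4)$, which is false. This proves the claim.

Now let $t>du=14d^3n^2v\delta$. Using $F^{d+1}=0$ again,
$$(H_0+tF)^{d+q-1}=H_0^{q-1}\sum_{i=0}^dp_iH_0^iF^{d-i},\qquad p_i=\binom{d+q-1}{d-i}t^{d-i}.$$
Substitute $H_0=\omega-uF$ inside the sum. The class becomes $\sum_k\beta_k\alpha_k$, where
$$\beta_k=\sum_{i=k}^dp_i\binom ik(-u)^{i-k}.$$
This alternating sum starts with a positive term. The ratio of the absolute values of consecutive terms is
$$\frac{d-i}{q+i}\cdot\frac{i+1}{i+1-k}\cdot\frac ut\le\frac{du}t<1 .$$
Hence every $\beta_k$ is positive. By the claim,
$$D_W\cdot(H_0+tF)^{d+q-1}\ge\beta_0>0$$
for every proper subsheaf $W$. So $V$ is $(H_0+tF)$-stable. ∎
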